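\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ftheorem}{Theorem}
\renewcommand{\theftheorem}{\Alph{ftheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fexample}[ftheorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\VV}{\mathbb V}
\newcommand{\OO}{\mathbb O}
\newcommand{\NN}{\mathfrak N}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\codim}{\operatorname{codim}}

\title{The exotic Springer correspondence\\ without classification of orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\NN$ be the exotic nilpotent cone of $Sp(2n,\CC)$. Kato proved that the top homology of exotic Springer fibers gives a bijection between the orbits in $\NN$ and the irreducible representations of the Weyl group. We give a short proof which uses no classification of orbits, no Hecke algebra, and no perverse sheaves. The main point is that every orbit contributes a representation. We deduce this from Krull's principal ideal theorem, applied to the graph of a one-parameter subgroup.
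\end{abstract}

\section{Main results}
Fix a symplectic form $\omega$ on $V_1:=\CC^{2n}$, and put $G:=Sp(V_1,\omega)$. Choose a maximal torus and a Borel subgroup $T\subset B\subset G$. They determine the roots $R$, the set $R^+$ of roots of $B$, and the Weyl group $W$. Consider the $G$-modules
$$V_2:=(\wedge^2V_1)/\CC,\qquad \VV:=V_1\oplus V_2 .$$
The non-zero weights of $\VV$ have multiplicity one. They are the $c_\alpha\alpha$ ($\alpha\in R$), where $c_\alpha:=1$ for a short root and $c_\alpha:=1/2$ for a long root. Grouping the weight spaces by the sign of $\alpha$, we write $\VV=\VV^-\oplus\VV[0]\oplus\VV^+$. The {\it exotic nilpotent cone} $\NN$ is the image of the projective morphism
$$\mu:F:=G\times^B\VV^+=\{(gB,X):X\in g\VV^+\}\longrightarrow\VV,\qquad (gB,X)\mapsto X.$$
We set $Z:=F\times_\NN F$ and $N:=\dim G/B=\dim\VV^+$.

Write $H_\bullet$ for Borel--Moore homology with complex coefficients. For a $G$-orbit $\OO=GX\subset\NN$, the convolution algebra $A:=H_{4N}(Z)$ acts on
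$$M_\OO:=H_{\codim\OO}(\mu^{-1}(X)),$$
where the codimension is taken in $\NN$. The choice of $X$ does not matter, since the connected group $G$ acts trivially on $A$. We construct an isomorphism $\CC[W]\cong A$ in Theorem \ref{weyl}, so $M_\OO$ is a $W$-module. Our purpose is to give a simple proof of the main theorem of Kato \cite{K0}:

\begin{ftheorem}[= Theorem \ref{main}]\label{fmain}
Each $M_\OO$ is an irreducible $W$-module, and each irreducible $W$-module is isomorphic to $M_\OO$ for exactly one $G$-orbit $\OO\subset\NN$.
\end{ftheorem}

The proof applies equally to the $W$-action as it is defined in \cite{K0} (Remark \ref{compare}).

The proof in \cite{K0} (see also \cite{K1} \S 8) obtains $W$ from a $K$-theoretic realization of the three-parameter affine Hecke algebra, and then applies the decomposition theorem. To see that no orbit is left out, it reduces the elements of $\NN$ to normal forms and matches these with pairs of partitions. The orbits were later treated by Springer \cite{Sp} and Achar--Henderson \cite{AH}, and the components of the fibers by Nandakumar--Rosso--Saunders \cite{NRS}. Shoji--Sorlin \cite{SS} gave a second proof of the correspondence. It replaces the Hecke algebra by character sheaves, and takes the parametrization of orbits as an input. Antor \cite{An} treats an analogue in type $F_4$ by the Fourier transform and an explicit list of orbits.

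We replace the classification of orbits by a direct proof of the following:

\begin{ftheorem}[= Theorem \ref{dimf} and Corollary \ref{count}]\label{fdim}
We have $2\dim\mu^{-1}(X)=\codim GX$ for every $X\in\NN$. The number of orbits is finite, and $\sum_\OO(\dim M_\OO)^2=|W|$.
\end{ftheorem}

In \cite{K2} \S 3, this dimension formula is noted as a consequence of Theorem \ref{fmain}. We go the other way, in three steps. In \S 3, we degenerate $\overline\OO$ into $(\overline\OO\cap\VV^+)\times(\overline\OO\cap\VV^-)$, which gives Theorem \ref{fdim}. In \S 4, we identify $A$ with $\CC[W]$ by one computation on a $\mathbb P^1$-bundle. In \S 5, we observe that the kernel of $A\to\prod_\OO\End M_\OO$ is nilpotent, and conclude by Maschke's theorem. Beyond basic facts on varieties and algebraic groups, we quote only the formal properties of Chow groups and the description of the Chow ring of $G/B$.

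Several of the ideas have earlier sources. The degeneration in \S 3 is the one used by Drinfeld--Gaitsgory \cite{DG} to prove Braden's theorem. Its application to Theorem \ref{fdim} is the part which we believe to be new. Counting the components of $Z$ in two ways is due to Steinberg \cite{St}. The use of the top homology of $Z$ and of its filtration by orbits comes from Kazhdan--Lusztig \cite{KL} and Chriss--Ginzburg \cite{CG} Chapter 3. Identifying a convolution algebra through its action on $F$ is the method of \cite{CG} Chapter 7 and \cite{K1} \S 2; in our situation a comparison of dimensions does most of the work.

\begin{fexample}[$n=1$]
Here $\NN=\CC^2$, and $\mu$ is the blow-up of the origin, with exceptional curve $E$. The components of $Z$ are the diagonal and $E\times E$, and the reflection is $1+2[E\times E]\in A$. Since $E\cdot E=-1$, the origin gives the sign representation. The open orbit gives the trivial one.
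\end{fexample}

\section{Preparatory lemmas}
The three lemmas of this section are known (cf.\ \cite{K1} \S 1), and we include their proofs. We identify $V_2$ with the space of traceless $x\in\End V_1$ such that $\omega(xu,u')=\omega(u,xu')$ for all $u,u'$. We also fix a cocharacter $\gamma$ of $T$ which is positive on $R^+$. Its weights on $\VV^-$, $\VV[0]$, $\VV^+$ are negative, zero, and positive, respectively. The longest element $w_0\in W$ exchanges $\VV^+$ and $\VV^-$.

\begin{lemma}\label{nil}
If $(v,x)\in\NN$, then $x$ is nilpotent. Moreover, $\NN\cap(\VV[0]\oplus\VV^\pm)=\VV^\pm$.
\end{lemma}

\begin{proof}
Order a weight basis of $V_1$ by decreasing $\gamma$-weight. The elements of $\VV[0]\subset V_2$ are diagonal matrices, and those of $V_2\cap\VV^+$ (resp.\ $V_2\cap\VV^-$) are strictly upper (resp.\ lower) triangular. Both assertions follow, since $\NN=G\VV^+=G\VV^-$ and a nilpotent triangular matrix has zero diagonal.
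\end{proof}

\begin{lemma}\label{stein}
The variety $Z$ has exactly $|W|$ irreducible components, all of dimension $2N$.
\end{lemma}

\begin{proof}
The $G$-orbits in $(G/B)^2$ are those of the points $(B,wB)$ for $w\in W$, and have dimension $N+\ell(w)$. Over such an orbit, $Z$ is a vector bundle with fiber $\VV^+\cap w\VV^+$, of dimension $|R^+\cap wR^+|=N-\ell(w)$.
\end{proof}

\begin{lemma}\label{conn}
The stabilizer $H\subset G$ of a point $(v,x)\in\NN$ is connected.
\end{lemma}

\begin{proof}
The unipotent elements of $H$ lie in its identity component. By the Jordan decomposition, it suffices to put each semisimple $g\in H$ into a torus of $H$.

Let $E\neq0$ be a non-degenerate subspace of $V_1$ stable under $g$ and $x$. Take the largest $m\ge0$ with $x^mE\ne0$. There are $g$-eigenvectors $u,u'\in E$ with $\omega(x^mu,u')\neq0$, and their eigenvalues are necessarily inverse to each other. The spaces $L:=\CC[x]u$ and $L':=\CC[x]u'$ are isotropic, because $\omega(x^ke,e)=\omega(e,x^ke)=-\omega(x^ke,e)$ for every vector $e$. The pairing $\omega(x^iu,x^ju')$ is zero for $i+j>m$ and non-zero for $i+j=m$. Hence the sum $L+L'$ is direct and non-degenerate. Its orthogonal complement in $E$ is again stable under $g$ and $x$.

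Starting from $E=\ker(g-1)^\perp$ and repeating, we obtain an orthogonal decomposition
$$V_1=\ker(g-1)\oplus\bigoplus_k(L_k\oplus L_k').$$
Consider the transformations which are the identity on $\ker(g-1)$ and are scalars $t_k,t_k^{-1}$ on $L_k,L'_k$. They form a torus containing $g$. They preserve $\omega$, commute with $x$, and fix $v\in\ker(g-1)$.
\end{proof}

\section{Dimensions of fibers}
We begin with a general inequality, in which $Y$ may be singular.

\begin{lemma}\label{deg}
Let $V$ be a finite-dimensional representation of $\CC^\times$. Denote by $V^{\ge0}$ and $V^{\le0}$ the sums of its non-negative and non-positive weight spaces. If $Y\subset V$ is a closed irreducible $\CC^\times$-stable subvariety containing $0$, then
$$\dim Y\le\dim(Y\cap V^{\ge0})+\dim(Y\cap V^{\le0}).$$
\end{lemma}

\begin{proof}
Let $\Gamma\subset\CC\times Y\times Y$ be the closure of $\{(t,y,t\cdot y):t\neq0,\ y\in Y\}$. It is irreducible of dimension $\dim Y+1$, and contains $(0,0,0)$. By Krull's principal ideal theorem, $\Gamma_0:=\Gamma\cap\{t=0\}$ has dimension $\dim Y$.

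Choose coordinates on $V$ with $(t\cdot y)_i=t^{k_i}y_i$. Every $(t,y,y')\in\Gamma$ satisfies the polynomial equations
$$y'_i=t^{k_i}y_i\quad(k_i>0),\qquad y_i=t^{-k_i}y'_i\quad(k_i<0).$$
Setting $t=0$, we get $\Gamma_0\subset\{0\}\times(Y\cap V^{\ge0})\times(Y\cap V^{\le0})$.
\end{proof}

\begin{theorem}\label{dimf}
For every orbit $\OO=GX\subset\NN$, we have $\dim\OO+2\dim\mu^{-1}(X)=2N$.
\end{theorem}

\begin{proof}
The left side is the dimension of the preimage $Z_\OO$ of $\OO$ in $Z$. It is at most $2N$ by Lemma \ref{stein}.

For the opposite inequality, put $Y:=\overline\OO\subset\NN$. The orbit $\OO$ meets $\VV^+$, which $\gamma$ contracts to the origin, so $0\in Y$. Lemmas \ref{deg} and \ref{nil}, together with the action of $w_0$, give
$$\dim Y\le\dim(Y\cap\VV^+)+\dim(Y\cap\VV^-)=2\dim(Y\cap\VV^+).$$
Hence $\mu^{-1}(Y)=G\times^B(Y\cap\VV^+)$ has an irreducible component $C$ with
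$$\dim C\ge N+\tfrac12\dim Y.$$
All fibers of $C\to\mu(C)$ have dimension at least $\dim C-\dim\mu(C)$. Since $C\times_\NN C\subset Z$, we obtain
$$2N\ge\dim(C\times_\NN C)\ge2\dim C-\dim\mu(C)\ge2N+\dim Y-\dim\mu(C).$$
Thus the closed subset $\mu(C)\subset Y$ is the whole of $Y$. In particular it contains $X$, and
$$\dim\mu^{-1}(X)\ge\dim C-\dim Y\ge N-\tfrac12\dim\OO.\qedhere$$
\end{proof}

For $\OO=GX$, let $H$ be the stabilizer of $X$, and let $E_1,\dots,E_m$ be the components of $\mu^{-1}(X)$ of maximal dimension. We write $m_\OO:=m\ge1$. By Lemma \ref{conn}, $H$ preserves each $E_i$. By Theorem \ref{dimf}, the $2N$-dimensional components of $Z_\OO=G\times^H(\mu^{-1}(X)\times\mu^{-1}(X))$ are therefore the $m^2$ distinct varieties
\begin{equation}\label{comp}
Z_{ij}:=G\times^H(E_i\times E_j)\qquad(1\le i,j\le m).
\end{equation}

\begin{corollary}\label{count}
There are finitely many $G$-orbits in $\NN$, and $\sum_\OO m_\OO^2=|W|$. Moreover, $\dim\NN=2N$. Consequently, $M_\OO$ is the top homology of $\mu^{-1}(X)$, and $\dim M_\OO=m_\OO\ge1$.
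\end{corollary}

\begin{proof}
As $\OO,i,j$ vary, the closures of the varieties (\ref{comp}) are distinct components of $Z$. So there are at most $|W|$ orbits. Since the finitely many $Z_\OO$ cover $Z$, every component of $Z$ arises in this way, which gives the sum formula.

In particular, the diagonal $\triangle F$ is the closure of some $Z_{ij}$. Then $E_i\times E_j$ lies in the diagonal, so it is a point, and the corresponding orbit has dimension $2N$. Hence $\dim\NN=\dim F=2N$, and Theorem \ref{dimf} reads $\codim\OO=2\dim\mu^{-1}(X)$.
\end{proof}

\section{Realization of the group algebra}
It is convenient to compute in the Chow groups $\CH_k$ with complex coefficients. If $\dim S\le k$, then the $k$-dimensional components of $S$ form a basis of both $\CH_k(S)$ and $H_{2k}(S)$. The cycle map respects the operations below (\cite{Fu} Chapter 19), so we may regard $A$ and $M_\OO$ as top-dimensional Chow groups.

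We recall the convolution (cf.\ \cite{CG} \S 2.7). For a variety $Y$ over $\NN$, possibly reducible, put $F_Y:=F\times_\NN Y$. Thus $F_\NN=F$, $F_F=Z$, and $F_{\{X\}}=\mu^{-1}(X)$. Map $Z\times F_Y$ to $F\times F$ by the two middle factors. The preimage of the diagonal $\delta:F\to F\times F$ is $F\times_\NN F\times_\NN Y$, and its projection $p_{13}$ to $F_Y$ is proper. Since $F$ is smooth of dimension $2N$, the refined Gysin map $\delta^!$ defines
$$z\star a:=(p_{13})_*\,\delta^!(z\times a)\in\CH_k(F_Y)\qquad(z\in A,\ a\in\CH_k(F_Y)).$$
This makes $A$ an associative algebra with unit $[\triangle F]$, and each $\CH_k(F_Y)$ a left $A$-module.

Refined Gysin maps commute with proper push-forward, flat pull-back, exterior products, and one another (\cite{Fu} Theorems 6.2, 6.4 and Example 6.5.2). Proper push-forward and flat pull-back commute with exterior products, and with each other in a fiber square (\cite{Fu} Propositions 1.7 and 1.10). Applying these rules to the formula for $\star$, we have:
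\begin{itemize}
\item[$(\natural)$] Push-forward from a closed subvariety of $Y$, restriction to an open subset of $Y$, and the Gysin map to a smooth point of $Y$ all induce $A$-linear maps between these modules.
\end{itemize}

For a simple root $\alpha$, let $s_\alpha$ be its reflection, $P_\alpha\supset B$ its minimal parabolic subgroup, and $q_\alpha:G/B\to G/P_\alpha$ the projection. Put $\mathfrak t:=\operatorname{Lie}T$.

\begin{theorem}[Classical; see \cite{Ch, BGG, De}]\label{flag}
Sending a weight $\lambda$ to $c_1(G\times^B\CC_\lambda)$ identifies $\CC[\mathfrak t]/\langle\CC[\mathfrak t]^W_+\rangle$ with the Chow ring of $G/B$. This ring is the regular representation of $W$, and
$$q_\alpha^*(q_\alpha)_*f=(s_\alpha f-f)/\alpha .$$
\end{theorem}

The sign reflects that the relative tangent bundle of $q_\alpha$ has class $-\alpha$ in our convention.

Let $U_\alpha\subset\VV^+$ be the sum of the weight spaces other than that of weight $c_\alpha\alpha$. It is $P_\alpha$-stable, since it is the positive part of $\VV$ for a cocharacter which vanishes on $\alpha$ and is positive on the other simple roots. Hence we have closed subvarieties
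$$D_\alpha:=G\times^BU_\alpha\subset F,\qquad Z_\alpha:=\{(gB,g'B,X):gP_\alpha=g'P_\alpha,\ X\in gU_\alpha\}\subset Z.$$
Here $Z_\alpha=D_\alpha\times_{G/P_\alpha}G/B$ is a $\mathbb P^1$-bundle over the divisor $D_\alpha$, so it has dimension $2N$.

\begin{theorem}\label{weyl}
There is an algebra isomorphism $\CC[W]\cong A$ which sends each simple reflection $s_\alpha$ to $1+c_\alpha^{-1}[Z_\alpha]$.
\end{theorem}

\begin{proof}
Identify $\CH_\bullet(F)$ with the Chow ring of $G/B$ by pull-back along the vector bundle $F\to G/B$. The divisor $D_\alpha$ is the zero scheme of the tautological section of the line bundle on $F$ attached to $\VV^+/U_\alpha$. Its class is therefore $c_\alpha\alpha$. Let $p_1,p_2:Z_\alpha\to F$ be the projections. Base change along the flat map $D_\alpha\to G/P_\alpha$ and the projection formula give
$$[Z_\alpha]\star f=(p_1)_*p_2^*f=[D_\alpha]\cdot q_\alpha^*(q_\alpha)_*f=c_\alpha(s_\alpha f-f).$$
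So $1+c_\alpha^{-1}[Z_\alpha]$ acts as $s_\alpha$, and the image of $A$ in $\End\CH_\bullet(F)$ contains that of $\CC[W]$. The regular representation of $\CC[W]$ is faithful, and $\dim A=|W|$ by Lemma \ref{stein}. Hence both algebras map isomorphically onto the same image.
\end{proof}

\section{The exotic Springer correspondence}
It remains to combine the results of \S 3 and \S 4.

\begin{theorem}\label{main}
The action map
$$\rho:\CC[W]\cong A\longrightarrow\prod_{\OO\in G\backslash\NN}\End M_\OO$$
is an isomorphism. Hence $\OO\mapsto M_\OO$ is a bijection from $G\backslash\NN$ onto the set of isomorphism classes of irreducible $W$-modules.
\end{theorem}

\begin{proof}
Fix an orbit $\OO=GX$, and give $Y:=\mu^{-1}(\OO)$ its reduced structure. We first show that
\begin{equation}\label{layer}
\CH_{2N}(F_Y)\cong M_\OO^{\oplus m_\OO}\quad\text{as left $A$-modules.}
\end{equation}
The left side has the basis $[Z_{ij}]$ of (\ref{comp}). For each $l$, choose a smooth point $y_l\in E_l$ of the reduced fiber $\mu^{-1}(X)_{\rm red}$. It is a smooth point of $Y=G\times^H\mu^{-1}(X)_{\rm red}$. By $(\natural)$, we have an $A$-linear Gysin map
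$$y_l^!:\CH_{2N}(F_Y)\longrightarrow\CH_{\dim E_l}(F_{\{y_l\}})=M_\OO.$$
The second projection $Z_{ij}\to G\times^HE_j$ is \'etale locally trivial with fiber $E_i$. Its base is a neighborhood of $y_l$ in $Y$ if $j=l$, and misses $y_l$ otherwise. Hence $y_l^![Z_{ij}]$ is $[E_i]$ for $j=l$, and $0$ for $j\neq l$. The maps $y_l^!$ together give (\ref{layer}).

Now list the orbits $\OO_1,\dots,\OO_r$ by non-decreasing dimension, so that each $Y_k:=\mu^{-1}(\OO_1\cup\dots\cup\OO_k)$ is closed in $F$. The space $A_k:=\CH_{2N}(F_{Y_k})$ is the span of the components of $Z$ lying over $\OO_1\cup\dots\cup\OO_k$. By $(\natural)$ and (\ref{layer}), we get left ideals
$$0=A_0\subset A_1\subset\dots\subset A_r=A,\qquad A_k/A_{k-1}\cong\CH_{2N}(F_{Y_k\setminus Y_{k-1}})\cong M_{\OO_k}^{\oplus m_{\OO_k}}.$$
The ideal $I:=\ker\rho$ thus satisfies $IA_k\subset A_{k-1}$, so $I^r=0$. Since $A\cong\CC[W]$ is semisimple, $I=0$.

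By Corollary \ref{count}, the source and target of $\rho$ have the same dimension, so $\rho$ is an isomorphism. As all the $M_\OO$ are non-zero, they are precisely the simple modules of $\prod_\OO\End M_\OO$, each occurring once.
\end{proof}

\begin{remark}\label{compare}
In \cite{K0}, the action of $W$ comes from an embedding of $\CC[W]$ into the full convolution algebra $K(Z)_\CC\cong H_\bullet(Z)$, and $M_\OO$ is the top-degree quotient of $H_\bullet(\mu^{-1}(X))$. The choice of embedding does not affect Theorem \ref{main}. Indeed, convolution with $H_{<4N}(Z)$ lowers degrees. So $H_{<4N}(Z)$ is a nilpotent ideal which kills every $M_\OO$, and the quotient by it is $A$. For any algebra embedding $\CC[W]\subset H_\bullet(Z)$, the composite $\CC[W]\to A$ has nilpotent kernel. It is therefore injective, and is an isomorphism since $\dim A=|W|$.
\end{remark}

The usual labeling of the irreducible $W$-modules now recovers the enumeration of orbits in \cite{K0}. (For the label of a given normal form, which we do not determine, see \cite{K2}.)

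\begin{corollary}
The $G$-orbits in $\NN$ are parametrized by the pairs of partitions of total size $n$. \hfill $\Box$
\end{corollary}

\end{document}
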